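\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}

\title{Efron's monotonicity property for dependent random variables in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random vector $X$ has Efron's monotonicity property if
$$s\mapsto \E\big(h(X_1,\ldots,X_n)\,\big|\,X_1+\ldots+X_n=s\big)$$
is increasing for every bounded coordinate--wise increasing function $h$. Efron established it in 1965 for independent log--concave variables, and in 2018 Saumard and Wellner found a criterion for two dependent variables.

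We extend their criterion to every dimension, and show that it is necessary and sufficient for the property to hold after conditioning on an arbitrary convex sublattice. In particular, every log--concave totally positive (MTP$_2$) density has Efron's property. As an application, the lattice of order--preserving maps from any fixed finite poset to a long chain is asymptotically Sperner.
\end{abstract}

\section{Introduction}

We shall remove the assumption of independence from {\em Efron's monotonicity theorem}. This theorem \cite{Efron} says that independent log--concave random variables, conditioned on their sum, increase stochastically with the value of the sum. It is a basic tool in the theory of negative association \cite{JP}, in risk sharing \cite{DD}, and in the other fields surveyed in \cite{SW}. Saumard and Wellner \cite{SW} took up the problem of extending it to dependent variables and treated the case of two variables. They showed, under integrability assumptions, that the conclusion holds for a density $e^{-V}$ on the plane if $\partial_{12}V\le\min(\partial_{11}V,\partial_{22}V)$. In the plane the conditional laws live on lines, so it suffices to compare their marginals. For three or more variables this reduction fails, while Efron's induction relies on independence. Other sufficient conditions can be found in \cite{PN}, in \cite{DOR} for mixtures, and in \cite{Liggett} for integer--valued vectors. As far as we know, no extension of the criterion of \cite{SW} to $n\ge3$ has been found, and the question was open even for log--concave totally positive densities.

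Our main result, Theorem \ref{main}, gives such an extension. For a smooth density $e^{-V}$ on $\R^n$ the condition is that, at every point,
\begin{equation}\label{hess}
\sum_{j}v_j\,\partial_{ij}V\le\sum_{j,l}v_jv_l\,\partial_{jl}V
\quad\text{for all probability vectors $v$ and all $i$ with $v_i=0$.}
\end{equation}
For $n=2$ this is exactly the condition of Saumard and Wellner. We prove that (\ref{hess}) implies Efron's property, and that it is equivalent to the property holding after conditioning on every compact convex sublattice. It is satisfied by all smooth log--concave totally positive densities, and the theorem covers the non--smooth ones as well.

The method comes from Wojtaszczyk's proof \cite{Woj} of negative association for generalized Orlicz balls. He modified the localization technique of \cite{KLS} so that it produces only {\em increasing} segments. This requires a hereditary monotonicity hypothesis, the $\Theta$ condition, which he checked from the special form of Orlicz balls. The new step here is that localization can verify its own hypothesis. This reduces a stochastic domination in $\R^n$ to a statement about two--dimensional planes (Corollary \ref{domination}).

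Throughout, ``increasing'' means non--decreasing. We order $\R^n$ coordinate--wise, write $\vee$ and $\wedge$ for the coordinate--wise maximum and minimum, and put $S(x)=x_1+\ldots+x_n$. A {\em probability vector} is a $v\in\R^n_+$ with $S(v)=1$. For probability measures on $\R^n$ we write $\mu\preceq\mu'$ if $\int h\,d\mu\le\int h\,d\mu'$ for all bounded increasing Borel functions $h$. It is standard that continuous $h$ suffice, and by Strassen's theorem $\mu\preceq\mu'$ if and only if there are random vectors $Y\le Y'$ with these laws (see \cite{KKO}).

\begin{Def}
Let $n\ge2$ and let $\rho:\R^n\to[0,\infty)$ be a Borel function. If the integral $\int_{S=s}\rho$ over the hyperplane $\{S=s\}$ is positive and finite, let $\rho_s$ be the probability measure on this hyperplane with density proportional to $\rho$. We say that $\rho$ has {\em Efron's property} if $\rho_s\preceq\rho_t$ whenever $s<t$ and both measures are defined.
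\end{Def}

\begin{Def}
A set $K\subset\R^n$ is a {\em sublattice} if it is closed under $\vee$ and $\wedge$. A function $w:\R^n\to[0,\infty)$ is {\em totally positive} (MTP$_2$) if $w(x\vee y)\,w(x\wedge y)\ge w(x)\,w(y)$ for all $x,y$. A {\em box} is a product of non--empty open intervals, bounded or not.
\end{Def}

Half--spaces of the form $\{\alpha x_i-\beta x_j\le c\}$ with $\alpha,\beta\ge0$ are sublattices, and so are their intersections. We use the following facts from \cite{Borell}. The class of log--concave probability measures is closed under products, affine images, conditioning on convex sets and weak limits. On the line it consists of the point masses and the measures with a log--concave density. We denote by $\N$ the set of compactly supported log--concave probability measures on $\R$.

Two standard lemmas will be needed. The first is the basic composition formula of total positivity \cite{Karlin}.

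\begin{lemma}\label{comp}
Let $\mu$ be a $\sigma$--finite measure on an interval, and let $f,g,F,G$ be non--negative functions with $f(y)g(x)\ge f(x)g(y)$ and $F(y)G(x)\ge F(x)G(y)$ for all $x<y$. If the four integrals below are finite, then
$$\int fF\,d\mu\int gG\,d\mu\ \ge\ \int fG\,d\mu\int gF\,d\mu.$$
\end{lemma}

\begin{proof}
The difference of the two sides is the integral over $\{x<y\}$ of $\big(f(y)g(x)-f(x)g(y)\big)\big(F(y)G(x)-F(x)G(y)\big)$.
\end{proof}

\begin{lemma}\label{approx}
Let $w$ be log--concave and totally positive, and suppose $D=\{w>0\}$ has non--empty interior. Then there is a decreasing sequence of positive, continuous, log--concave and totally positive functions on $\R^n$ which converges to $w$ outside $\partial D$.
\end{lemma}

\begin{proof}
Let $V=-\log w$ and $V_j(x)=\inf_y\big(V(y)+j\|x-y\|_1\big)$. Since $V$ has an affine minorant, for large $j$ the function $V_j$ is finite, convex and Lipschitz. The $V_j$ increase to the lower semicontinuous envelope of $V$, which equals $V$ outside $\partial D$. Adding the inequalities $V(y\vee y')+V(y\wedge y')\le V(y)+V(y')$ and
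$$j\|x\vee x'-y\vee y'\|_1+j\|x\wedge x'-y\wedge y'\|_1\le j\|x-y\|_1+j\|x'-y'\|_1,$$
and taking the infimum over $y,y'$, shows that $e^{-V_j}$ is totally positive.
\end{proof}

\section{A localization lemma with increasing needles}

The notions of descendant and of the $\Theta$ condition below, and the proofs of Lemmas \ref{cut} and \ref{local}, are adapted from \cite{Woj}. We include full proofs, as the statements there concern only functions tied to Orlicz balls.

\begin{Def}
A {\em pair} on a box $\Omega\subset\R^n$ consists of two positive continuous functions $f,g$ on $\Omega$. Let $T(y)=b+y_1u^1+\ldots+y_mu^m$, where $m\ge1$, $b\in\R^n$, and $u^1,\ldots,u^m\in\R^n_+$ are non--zero vectors with pairwise disjoint supports. If $T^{-1}(\Omega)$ is non--empty, then it is a box in $\R^m$, and we call $(f\circ T,g\circ T)$ a {\em descendant} of $(f,g)$.
\end{Def}

Every pair is its own descendant, and a descendant of a descendant is again a descendant.

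\begin{Def}
A {\em product measure in $\Omega$} is a measure $\nu_1\otimes\ldots\otimes\nu_n$ with all $\nu_i\in\N$ and support contained in $\Omega$. A {\em needle in $\Omega$} with direction $v\in\R^n_+$ is the image of a measure from $\N$ under a map $\beta\mapsto b+\beta v$, again with support contained in $\Omega$. We allow $v=0$.
\end{Def}

\begin{Def}
A pair $(f,g)$ satisfies the {\em $\Theta$ condition} if for every product measure in $\Omega$ and every $i$ the ratio
$$x_i\mapsto\frac{\int f(x)\prod_{j\ne i}d\nu_j(x_j)}{\int g(x)\prod_{j\ne i}d\nu_j(x_j)}$$
is increasing. It satisfies the {\em hereditary $\Theta$ condition} if all its descendants satisfy the $\Theta$ condition.
\end{Def}

We first determine what happens when a planar sublattice is cut parallel to an axis.

\begin{lemma}\label{cut}
Let $n\ge2$, let $(f,g)$ satisfy the $\Theta$ condition, and let $\nu$ be a product measure in $\Omega$ for which neither $\nu_1$ nor $\nu_2$ is a point mass. Let $K\subset\supp\nu_1\times\supp\nu_2$ be a compact convex sublattice with an interior point $o$, and put $\tilde K=K\times\R^{n-2}$. If $\int_{\tilde K}(f-cg)\,d\nu=0$ for some $c\in\R$, then
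$$\int_{\tilde K\cap\{x_i\ge o_i\}}(f-cg)\,d\nu\ge0\qquad\text{for }i=1,2.$$
\end{lemma}

\begin{proof}
By symmetry take $i=1$. Let $\bar f,\bar g$ be the functions of two variables obtained by integrating $f,g$ against $\nu_3\otimes\ldots\otimes\nu_n$. For a compact interval $J\subset\supp\nu_2$ of positive length put
$$R(x,J)=\frac{\int_J\bar f(x,y)\,d\nu_2(y)}{\int_J\bar g(x,y)\,d\nu_2(y)}.$$
Let $x<x'$ be interior points of the projection of $K$ onto the first axis, and let $J,J'$ be the vertical sections of $K$ over them. As $K$ is a sublattice, $\min J\le\min J'$ and $\max J\le\max J'$.

The measure $\nu_2$ conditioned on $J$ belongs to $\N$, so the $\Theta$ condition for the first coordinate gives $R(x,J)\le R(x',J)$. The $\Theta$ condition for the second coordinate, with $\delta_{x'}$ in place of $\nu_1$, says that $\bar f(x',y)/\bar g(x',y)$ increases in $y$. Lemma \ref{comp} with $F=\1_{J'}$ and $G=\1_J$ then gives $R(x',J)\le R(x',J')$.

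Thus the ratio over the section above $x$ increases in $x$. If it is at least $c$ at $x=o_1$, then every section to the right of $o_1$ contributes a non--negative amount to the integral of $f-cg$. Otherwise every section to the left contributes a non--positive amount, and the claim follows because the total is zero.
\end{proof}

\begin{lemma}\label{local}
Let $(f,g)$ satisfy the hereditary $\Theta$ condition on $\Omega$, let $\varphi$ be continuous on $\Omega$, and let $c\in\R$. Suppose a product measure $\nu$ in $\Omega$ satisfies
\begin{equation}\label{two}
\int(f-cg)\,d\nu=0\qquad\text{and}\qquad\int\varphi\,d\nu<0.
\end{equation}
Then (\ref{two}) also holds with $\nu$ replaced by some needle in $\Omega$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the measure $\nu$ is itself a needle. Let $n\ge2$, put $\pi=\nu_1\otimes\nu_2$, and let $\psi$ and $\bar\varphi$ be the continuous functions of two variables obtained by integrating $f-cg$ and $\varphi$ against $\nu_3\otimes\ldots\otimes\nu_n$. We first find a planar needle $\pi_\infty$, supported in $\supp\pi$, with
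\begin{equation}\label{planarstep}
\int\psi\,d\pi_\infty=0\qquad\text{and}\qquad\int\bar\varphi\,d\pi_\infty\le\int\bar\varphi\,d\pi.
\end{equation}

If $\nu_1$ or $\nu_2$ is a point mass, take $\pi_\infty=\pi$. Otherwise $\pi$ has a density which is positive inside the rectangle $K_0=\supp\pi$. We construct compact convex sublattices $K_0\supset K_1\supset\ldots$ with non--empty interiors such that the conditioned measures $\pi_m=\pi(\,\cdot\,|K_m)$ satisfy (\ref{planarstep}).

Fix an enumeration of $\mathbb{Q}^2$. Given $K_m$, let $o$ be the first rational point in its interior, and consider the half--planes
$$H_\theta=\{y:(y_1-o_1)\cos\theta\ge(y_2-o_2)\sin\theta\},\qquad0\le\theta\le\pi/2,$$
where the upper limit denotes the right angle. The integral $\int_{K_m\cap H_\theta}\psi\,d\pi$ is continuous in $\theta$. By Lemma \ref{cut} it is non--negative for the initial half--plane $\{y_1\ge o_1\}$ and non--positive for the final one, $\{y_2\le o_2\}$. So it vanishes for some $\theta$. The line $\partial H_\theta$ then divides $K_m$ into two compact convex sublattices with non--empty interiors, and $\psi$ has integral zero on each. On at least one of them the $\pi$--average of $\bar\varphi$ does not exceed its average on $K_m$. We take that one as $K_{m+1}$.

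The point $o$ lies on the boundary of $K_{m+1}$, so no rational point is used twice. If $K_\infty=\bigcap_mK_m$ had a rational interior point, every step would use a point coming no later in the enumeration, which is impossible. Hence $K_\infty$ is a point or a segment. It is also a sublattice, so it is parallel to a non--zero vector $v\in\R^2_+$. A subsequence of $(\pi_m)$ converges weakly to a log--concave probability measure $\pi_\infty$ on $K_\infty$. This is a needle, and it satisfies (\ref{planarstep}) by continuity of $\psi$ and $\bar\varphi$.

In either case $\pi_\infty$ is the image of some $\nu'\in\N$ under a map $y\mapsto b+yv$ with $v\in\R^2_+\setminus\{0\}$. Put $T(y,z)=(b+yv,z)$ for $(y,z)\in\R\times\R^{n-2}$. The descendant $(f\circ T,g\circ T)$, the function $\varphi\circ T$ and the measure $\nu'\otimes\nu_3\otimes\ldots\otimes\nu_n$ satisfy the assumptions of the lemma in dimension $n-1$. The induction hypothesis provides a needle for them, and its image under $T$ is the required needle in $\Omega$.
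\end{proof}

The $\Theta$ condition involves integrals over $n-1$ variables, and for dependent variables we have no formula for them. The next lemma shows that integrals over a single variable are enough.

\begin{Def}
A pair $(f,g)$ on $\Omega$ satisfies the {\em planar condition} if
$$\frac{\int f(x)\,d\eta(x)}{\int g(x)\,d\eta(x)}\le\frac{\int f(x+u)\,d\eta(x)}{\int g(x+u)\,d\eta(x)}$$
whenever $\eta$ is a needle in $\Omega$ with direction $v$, the vector $u\in\R^n_+$ has support disjoint from that of $v$, and $u+\supp\eta\subset\Omega$.
\end{Def}

Taking $v=0$ shows that $f/g$ is then increasing on $\Omega$.

\begin{lemma}\label{boot}
The planar condition implies the hereditary $\Theta$ condition.
\end{lemma}

\begin{proof}
The linear part of a map $T$ defining a descendant sends non--negative vectors with disjoint supports to non--negative vectors with disjoint supports. So the planar condition passes to descendants, and it suffices to show that it implies the $\Theta$ condition. We use induction on $n$. For $n=1$ the $\Theta$ condition says that $f/g$ is increasing.

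Let $n\ge2$. We treat the first coordinate, the others being symmetric. Write points as $(\xi,z)\in\R\times\R^{n-1}$, fix $\xi<\xi'$ and a product measure $\nu$ in the variables $z$, and put
$$c=\frac{\int f(\xi,z)\,d\nu(z)}{\int g(\xi,z)\,d\nu(z)},\qquad\varphi(z)=f(\xi',z)-c\,g(\xi',z).$$
We have to prove that $\int\varphi\,d\nu\ge0$. Suppose not. The pair $\big(f(\xi,\cdot),g(\xi,\cdot)\big)$ and all its descendants satisfy the planar condition and have dimension less than $n$. By the induction hypothesis this pair satisfies the hereditary $\Theta$ condition. Lemma \ref{local} therefore gives a needle $\eta$ in the variables $z$ with
$$\frac{\int f(\xi,z)\,d\eta(z)}{\int g(\xi,z)\,d\eta(z)}=c>\frac{\int f(\xi',z)\,d\eta(z)}{\int g(\xi',z)\,d\eta(z)}.$$
This contradicts the planar condition for the needle $\delta_\xi\otimes\eta$ and $u=(\xi'-\xi)e_1$.
\end{proof}

\begin{cor}\label{domination}
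Let $(f,g)$ satisfy the planar condition and let $\nu$ be a product measure in $\Omega$. Then for every continuous increasing $h$
$$\frac{\int hg\,d\nu}{\int g\,d\nu}\le\frac{\int hf\,d\nu}{\int f\,d\nu}.$$
\end{cor}

\begin{proof}
Let $c=\int f\,d\nu/\int g\,d\nu$. If the inequality fails, then (\ref{two}) holds with $\varphi=h\cdot(f-cg)$. By Lemmas \ref{boot} and \ref{local} it also holds for a needle $\eta$. Both $h$ and $f/g$ increase along $\eta$, and after adding a constant we may assume $h\ge0$ on $\supp\eta$. Lemma \ref{comp} with $F=h$ and $G=1$ gives $\int\varphi\,d\eta\ge0$, a contradiction.
\end{proof}

\section{Efron's property for dependent variables}

We start with a version of (\ref{hess}) that requires no derivatives.

\begin{Def}
A positive continuous function $p$ on a box $\Omega$ satisfies {\em condition (E)} if for every probability vector $v$, every $i$ with $v_i=0$ and all $\delta,\eps>0$,
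\begin{equation}\label{E}
p(x)\,p\big(x+\delta v+\eps(e_i-v)\big)\ge p(x+\delta v)\,p\big(x+\eps(e_i-v)\big)
\end{equation}
whenever the four points lie in $\Omega$.
\end{Def}

In other words, $p(x+\delta v)/p(x)$ increases in the direction $e_i-v$. Products of functions satisfying (E) satisfy (E). For $p=e^{-V}$ with $V$ of class $C^2$, the condition amounts to $\partial_{e_i-v}\partial_vV\le0$, which is (\ref{hess}).

\begin{lemma}\label{props}
\begin{enumerate}
\item[(a)] A positive, continuous, log--concave and totally positive function on $\R^n$ satisfies (E).
\item[(b)] If $p$ satisfies (E), then (\ref{E}) remains true with $e_i$ replaced by any probability vector $u$ whose support is disjoint from that of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ratio $p(x+\delta v)/p(x)$ increases in the direction $e_i$ by total positivity, since $v\ge0$ and $v_i=0$. It increases in the direction $-v$ by log--concavity.

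(b) Pass from $x$ to $x+\eps(u-v)$ by the successive steps $\eps u_i(e_i-v)$, $i\in\supp u$. The intermediate points and their translates by $\delta v$ lie in $\Omega$, because $\Omega$ is a box containing the four given points. The ratio does not decrease at any step.
\end{proof}

Conditioning on the sum is singular, so we first replace it by a smooth weight. Let $\gamma$ be the density of a centred Gaussian variable on $\R$.

\begin{lemma}\label{pair}
Let $p$ satisfy (E) and let $s<t$. Then the pair
$$f(x)=p(x)\,\gamma(S(x)-t),\qquad g(x)=p(x)\,\gamma(S(x)-s)$$
satisfies the planar condition.
\end{lemma}

\begin{proof}
The ratio $f/g$ is an increasing function of $S$, which settles the case of point masses. Any other needle $\eta$ is the image of a measure $\ell(\beta)\,d\beta$ under $\beta\mapsto b+\beta v$, where $\ell$ is log--concave and $v$ is a probability vector. Write a non--zero translation as $\eps u$, with $\eps>0$ and $u$ a probability vector whose support is disjoint from that of $v$. Define
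$$A_0(r)=p(b+rv)\,\ell(r),\qquad A_1(r)=p\big(b+\eps u+(r-\eps)v\big)\,\ell(r-\eps),$$
each being zero where its factor $\ell$ vanishes. We claim that
\begin{equation}\label{tp}
A_1(r')A_0(r)\ge A_1(r)A_0(r')\qquad\text{for }r<r'.
\end{equation}
We may assume that the right side is positive. Then $\ell$ is positive on $[r-\eps,r']$, so all four arguments of $p$ lie in $\Omega$. Log--concavity gives $\ell(r'-\eps)\ell(r)\ge\ell(r-\eps)\ell(r')$. The corresponding inequality for the factors $p$ is Lemma \ref{props}(b) with $x=b+rv$ and $\delta=r'-r$. This proves (\ref{tp}).

Let $F(r)=\gamma(S(b)+r-t)$ and $G(r)=\gamma(S(b)+r-s)$, so that $F/G$ is increasing. The integrals of $f$ and $g$ against $\eta$ are $\int A_0F$ and $\int A_0G$. Against the translate of $\eta$ by $\eps u$ they are $\int A_1F$ and $\int A_1G$. By Lemma \ref{comp}, $\int A_1F\int A_0G\ge\int A_1G\int A_0F$, as required.
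\end{proof}

We are ready for the main theorem.

\begin{thm}\label{main}
Let $n\ge2$ and let $p$ be positive and continuous on a box $\Omega\subset\R^n$, and zero outside it. The following are equivalent:
\begin{enumerate}
\item[(i)] $p$ satisfies (E);
\item[(ii)] $pw$ has Efron's property for every log--concave totally positive function $w$ on $\R^n$, in particular for $w\equiv1$;
\item[(iii)] $p\1_K$ has Efron's property for every compact convex sublattice $K\subset\Omega$.
\end{enumerate}
If $p=e^{-V}$ with $V\in C^2(\Omega)$, they are all equivalent to (\ref{hess}).
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Fix $s<t$ and a bounded continuous increasing function $h$. We consider the inequality
\begin{equation}\label{goal}
\int_{S=s}h\rho\ \int_{S=t}\rho\ \le\ \int_{S=t}h\rho\ \int_{S=s}\rho .
\end{equation}
Let $B\subset\Omega$ be a product of non--degenerate compact intervals. Apply Corollary \ref{domination} to the pair from Lemma \ref{pair} and the uniform measure on $B$, clear the denominators, and let the variance of $\gamma$ tend to zero. The functions $r\mapsto\int_{S=r}hp\1_B$ and $r\mapsto\int_{S=r}p\1_B$ are continuous and compactly supported, so we obtain (\ref{goal}) for $\rho=p\1_B$.

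Now let $w$ be as in (ii), and suppose $(pw)_s$ and $(pw)_t$ are defined. The convex sublattice $D=\{w>0\}$ meets $\{S=s\}$ in a set of positive $(n-1)$--dimensional measure. If $x\ne y$ belong to this set, then $x\vee y$ and $x\wedge y$ are points of $D$ on opposite sides of the hyperplane. Hence the hyperplane meets the interior of $D$, and it meets $\partial D$ in a null set. The same holds for $\{S=t\}$.

Let $w_j$ be the functions from Lemma \ref{approx}. By Lemma \ref{props}(a) each $pw_j$ satisfies (E), so (\ref{goal}) holds for $\rho=pw_j\1_B$. Let $j\to\infty$ and then let $B$ increase to $\Omega$. Dominated convergence gives (\ref{goal}) for $\rho=pw$, that is, $(pw)_s\preceq(pw)_t$.

(ii)$\Rightarrow$(iii). The function $\1_K$ is log--concave and totally positive.

(iii)$\Rightarrow$(i). Take $x,v,i,\delta,\eps$ as in (\ref{E}), and choose $j$ with $v_j>0$. Every $y\in\R^n$ can be written uniquely as $y=x+\alpha e_i+\beta v+z$ with $z_i=z_j=0$. For a non--degenerate compact interval $I\subset[0,\eps]$ and $\tau>0$ let
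$$K=\{y:\ \alpha\in I,\ -\eps-n\tau\le\beta\le\delta+n\tau,\ \|z\|_\infty\le\tau\}.$$
This set is described by two--sided bounds on $y_i$, on $y_j$ and on the differences $y_l-(v_l/v_j)y_j$, so it is a compact convex sublattice. For small $\tau$ it lies in $\Omega$.

For $r\in\{0,\delta\}$ the section of $K$ by $\{S=S(x)+r\}$ is parametrized by all $(\alpha,z)$ with $\alpha\in I$ and $\|z\|_\infty\le\tau$, through $\beta=r-\alpha-S(z)$. As $\tau\to0$, the density of $\alpha$ on this section converges uniformly to the probability density on $I$ proportional to
$$q_r(\alpha)=p\big(x+rv+\alpha(e_i-v)\big).$$
Since $\alpha=y_i-x_i$ is an increasing function of $y$, (iii) implies that the limit law for $r=\delta$ dominates the one for $r=0$. Writing $Q(a,a')=\int_a^{a'}q_\delta\big/\int_a^{a'}q_0$ and taking $I=[a,a'']$, this means that $Q(a,a')\le Q(a',a'')$ whenever $0\le a<a'<a''\le\eps$. In particular, for $0<a<\eps/2$,
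$$Q(0,a)\le Q(a,\eps-a)\le Q(\eps-a,\eps).$$
Letting $a\to0$ gives $q_\delta(0)/q_0(0)\le q_\delta(\eps)/q_0(\eps)$, which is (\ref{E}).
\end{proof}

\begin{cor}\label{ferro}
Let $n\ge2$. The following densities on $\R^n$ have Efron's property:
\begin{enumerate}
\item[(a)] every log--concave totally positive density;
\item[(b)] every density $e^{-V}$ with $V\in C^2$ such that $\min_j\partial_{jj}V\ge(2n-3)\max_{j\ne l}|\partial_{jl}V|$ at each point.
\end{enumerate}
\end{cor}

\begin{proof}
For (a) take $p\equiv1$ in Theorem \ref{main}. For (b) let $\kappa=\max_{j\ne l}|\partial_{jl}V|$ at a given point. A probability vector with $v_i=0$ has $\|v\|_2^2\ge1/(n-1)$. So the right side of (\ref{hess}) is at least $(2n-3)\kappa\|v\|_2^2-\kappa(1-\|v\|_2^2)\ge\kappa$, while the left side is at most $\kappa$.
\end{proof}

Part (a) contains Efron's theorem. It also covers the uniform measures on convex sublattices, and all densities proportional to
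$$\exp\Big(-\sum_iW_i(x_i)-\sum_{i<j}U_{ij}(x_i-x_j)\Big)$$
with convex, possibly infinite, $W_i$ and $U_{ij}$. Gradient interface models with convex potentials are of this form, and so are the ordered eigenvalues of $\beta$--ensembles with convex potentials. By rescaling the coordinates, the sum in (a) can be replaced by any linear form with positive coefficients. Part (a) may be viewed as a probabilistic counterpart of the known fact that the maximizer of a concave supermodular function under a linear budget constraint increases with the budget \cite{Quah}. Its direct discrete analogue is false: in the sublattice $\{x\in\{0,1\}^3:x_1=x_2\}$ the only points with sums $1$ and $2$ are incomparable.

\section{Antichains in convex sublattices}

Although the discrete analogue fails, the theorem has an asymptotic discrete consequence. Let $K\subset\R^n$, $n\ge2$, be a compact convex sublattice with non--empty interior, and let $[s_-,s_+]=S(K)$. Let $\omega$ be the density of the image under $S$ of the Lebesgue measure on $K$. It is continuous, and we put $M=\max\omega$.

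\begin{lemma}\label{curve}
There is a random continuous increasing curve $\Gamma:[s_-,s_+]\to K$ such that $S(\Gamma(s))=s$ for all $s$, and for every Borel set $A\subset K$
\begin{equation}\label{occupation}
\E\int_{s_-}^{s_+}\1_A(\Gamma(s))\,\omega(s)\,ds=\vol(A).
\end{equation}
\end{lemma}

\begin{proof}
For $s_-<s<s_+$ let $\mu_s$ be the uniform measure on $K\cap\{S=s\}$. Let $\mu_{s_-}$ and $\mu_{s_+}$ be the point masses at the least and the greatest element of $K$. The family $(\mu_s)$ is weakly continuous, and it is $\preceq$--increasing by Corollary \ref{ferro}(a). Divide $[s_-,s_+]$ into $2^j$ equal parts, glue the monotone couplings of consecutive measures, and interpolate linearly. This gives a random increasing curve in $K$, parametrized by $S$, with law $\mu_s$ at each division point $s$. All such curves are $1$--Lipschitz in the $\ell_1$ norm and form a compact set. A subsequential weak limit as $j\to\infty$ has law $\mu_s$ at all dyadic times, and hence at all times. Now (\ref{occupation}) is Fubini's theorem.
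\end{proof}

Suppose a Borel set $A\subset K$ contains no points $x\le y$ with $S(y)-S(x)\ge\kappa$. Then the times at which $\Gamma$ visits $A$ lie in an interval of length $\kappa$. By (\ref{occupation}), the volume of $A$ is at most that of the largest slab $K\cap\{\sigma\le S\le\sigma+\kappa\}$. For the cube this is a theorem of Engel (see \cite{MPV}).

For a finite poset $P$ on $\{1,\ldots,n\}$ let $L_k(P)$ be the lattice of order--preserving maps $P\to\{0,\ldots,k\}$, ranked by $S$. A ranked poset is {\em Sperner} if no antichain is larger than its largest rank. The lattice $L_k(P)$ is Sperner if $P$ is an antichain \cite{BTK}, a chain \cite{Stanley}, or more generally a minuscule poset \cite{Proctor}. This cannot hold for all $P$ and $k$, as every finite distributive lattice is of the form $L_1(P)$. We show that it always holds asymptotically, using Lubell's random chain argument \cite{Lubell}.

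\begin{thm}\label{sperner}
For every finite poset $P$, the ratio of the size of the largest antichain in $L_k(P)$ to the size of its largest rank tends to $1$ as $k\to\infty$.
\end{thm}

\begin{proof}
We may assume $n\ge2$. Let $K=\{x\in[0,1]^n:x_i\le x_j\text{ for }i<_Pj\}$ be the order polytope, so that $L_k(P)=kK\cap\Z^n$. For fixed $\sigma<\sigma'$ there are $k^n\int_\sigma^{\sigma'}\omega+o(k^n)$ elements with rank in $[k\sigma,k\sigma']$. Since $\omega$ is continuous, the largest rank has at least $(M-o(1))k^{n-1}$ elements. Ranks are antichains, so it remains to show that every antichain $A$ has at most $(M+o(1))k^{n-1}$ elements.

Let $N=\lfloor\sqrt k\rfloor\ge2$, and call $z\in L_k(P)$ {\em deep} if $z-[0,N]^n\subset kK$. A point which is not deep has $z_i<N$ for some $i$, or $0\le z_j-z_i<N$ for some $i<_Pj$. The points satisfying one such condition are covered by $N(k+1)^{n-2}$ lines, parallel to $e_l$ for some $l\ne i$ in the first case and to $e_i+e_j$ in the second. Each line contains at most one point of $A$. So only $O(k^{n-3/2})$ points of $A$ are not deep.

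Next, let $\Lambda$ be an increasing or decreasing arc in $\R^n$ with endpoints $x$ and $y$. We claim that
\begin{equation}\label{tube}
\vol\big(\Lambda+[0,1)^n\big)\ge\|x-y\|_1 .
\end{equation}
This volume is the average over $U\in[0,1)^n$ of the number of distinct values of $\lceil\lambda-U\rceil$, $\lambda\in\Lambda$, with rounding taken coordinate--wise. The projections of $\Lambda$ onto the coordinate planes have area zero. Thus for almost every $U$ no point of $\Lambda-U$ has two integer coordinates, and the rounded point changes by one unit in one coordinate at a time. The number of its values is then $1+\|\lceil x-U\rceil-\lceil y-U\rceil\|_1$, whose average is $1+\|x-y\|_1$.

Now let $\Gamma$ be the curve from Lemma \ref{curve}, let $W$ be independent of it and uniform on $[0,N]^n$, and consider the random chain
$$C=\{\lfloor k\Gamma(s)+W\rfloor:0\le s\le n\}\subset\Z^n.$$
Fix a deep point $z$. The times $s$ with $z-k\Gamma(s)\in[0,N-1]^n$ form an interval, possibly empty; denote its length by $\tau$. The cube $k^{-1}(z-[0,N-1]^n)$ lies in $K$, so (\ref{occupation}) gives $\E\tau\ge M^{-1}\big((N-1)/k\big)^n$. During these times $z-k\Gamma(s)$ traces a decreasing arc $\Lambda$ whose endpoints are at $\ell_1$ distance $k\tau$. The set $\Lambda+[0,1)^n$ lies in $[0,N]^n$, and $z\in C$ whenever $W$ belongs to it. By (\ref{tube}),
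$$\PP(z\in C)\ge\frac{k\,\E\tau}{N^n}\ge\Big(1-\frac1N\Big)^n\frac1{Mk^{n-1}}.$$
Since $C$ meets $A$ at most once, these probabilities sum to at most $1$ over the deep points of $A$. Hence $|A|\le(1-1/N)^{-n}Mk^{n-1}+O(k^{n-3/2})$.
\end{proof}

We do not know whether $L_k(P)$ is exactly Sperner for all sufficiently large $k$.

\end{document}
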